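\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\Ci}{C^\infty}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bL}{\overline\Lambda}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

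\begin{document}
\title{\bf Smooth graded supermanifolds and their integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Even coordinates of nonzero degree obstruct integration on $\Z_2^n$-supermanifolds and on $\Z$-graded manifolds. We replace formal power series by the universal local model in which elements of degree zero can be substituted into smooth functions. For every finitely generated abelian grading group, every sign rule and every dimension, we determine all coordinate-independent integrals on this model. No continuity is assumed, and the integrands need only have compact support. The integrals form a finite-dimensional space with an explicit basis, and they obey a change of variables formula. For $\Z_2^n$ the dimension is $2^{h-c}3^c$, where $h$ and $c$ are read off from the even degrees. For $\Z$ a parity obstruction appears. On an arbitrary smooth graded supermanifold, a de Rham theorem identifies the integrals with the cycles of an associated space of contours. Every formal $\Z_2^n$-supermanifold is the completion of a smooth one, which is unique up to isomorphism near its base.
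\end{abstract}

\noindent{\bf MSC 2020}: 58A50, 58C50, 58A12, 17B75

\section{Introduction}

{\bf Motivation and discussion}. Covolo, Grabowski and Poncin \cite{CGP} founded $\Z_2^n$-Supergeometry on formal power series in the coordinates of nonzero degree. They singled out integral calculus as the core of their programme. The difficulty comes from the even coordinates of nonzero degree. These are not nilpotent, so there is no top coefficient to extract. They are not real variables either, so there is no Lebesgue measure. The $\Z$-graded manifolds of \cite{KS,Vys} have coordinates of the same kind.

For formal power series the difficulty cannot be overcome. Let $y$ be such a coordinate. The substitution $y\mapsto2y$ multiplies the coefficient of $y^k$ in a Berezinian section by $2^{k+1}$. This operator minus the identity is invertible on compactly supported sections, so every invariant linear functional vanishes. The class of integrands must therefore be changed.

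One can impose constraints on the coefficients \cite{Pon,Bru}, or admit poles and take a residue \cite{Pon,PS}. Aizawa and Ito \cite{AI} took a third route for the $\Z_2^2$-superspace with one coordinate of each degree. They treated the square of the coordinate of degree $(1,1)$ as a real variable, and found an invariant integral that requires only compact support. They asked for a rigorous formulation and raised the question of larger superspaces.

We solve this problem for all gradings and all dimensions. In \cite{CGP} formal series are introduced to meet two demands: stalks should be local, and elements of degree zero should admit composition with smooth functions. If the underlying space is allowed to be larger than the base, these demands have a universal solution which is not formal. We call it the \emph{smooth model}. Its completion along the base is the model of \cite{CGP}.\medskip

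\noindent{\bf Main results}. Let $\Gamma$ be a finitely generated abelian group with a sign rule. Consider odd coordinates $\xi_1,\dots,\xi_s$ and even coordinates $y_1,\dots,y_r$, the latter of degrees $a_1,\dots,a_r\in\Gamma$. Degree zero is allowed. Put
$$\Lambda=\Big\{k\in\Z^r:\sum k_ia_i=0\Big\},\qquad \bL=\Z^r\cap\R\Lambda,\qquad g_i=\gcd\{k_i:k\in\Lambda\}.$$
A family of degrees is \emph{balanced} if some combination of them, with all coefficients positive integers, vanishes. The empty family is balanced. An index $i$ is a \emph{wall} if the family $(a_j)_{j\ne i}$ is balanced. An \emph{integral} is a linear functional on compactly supported Berezinian sections that annihilates all Lie derivatives.

\begin{main}
If $(a_1,\dots,a_r)$ is not balanced, the smooth model has no nonzero integral. If it is balanced, a basis of the space of integrals is given by the functionals $\int_m$ of formula \eqref{eq:int}, where $m$ runs through the classes in $\bL/2\Lambda$ such that
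$$m_i\not\equiv0\pmod{2g_i}\qquad\text{for every wall }i.$$
Each $\int_m$ obeys the change of variables formula \eqref{eq:change}, which involves only an orientation sign.
\end{main}

This is contained in Theorems \ref{thm:class} and \ref{thm:change}. Theorem \ref{thm:class} also classifies the functionals that are only assumed invariant under degree-preserving coordinate changes. Theorem \ref{thm:global} determines the integrals on every smooth $\Gamma$-supermanifold, and Theorem \ref{thm:thick} relates these objects to the category of \cite{CGP}.\medskip

\noindent{\bf Main difference with standard Supergeometry}. The Berezin integral always exists locally and is unique up to a factor. Here both properties fail. The superspace of Aizawa and Ito carries exactly three independent integrals, and theirs is one of them. With two or more coordinates of degree $(1,1)$ there are exactly two, and theirs has no counterpart. A $\Z$-graded model with three coordinates of degree $2$ and two of degree $-2$ has none.\medskip

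\noindent{\bf Sources}. The idea of regarding the square of an even graded coordinate as real is taken from \cite{AI}. The removal of signs in Section \ref{sec:signs} is due to Scheunert \cite{Sch} and Neklyudova (see \cite{CGP}). We use $\Ci$-rings \cite{MR}, whose super version is developed in \cite{CR}, and the classical calculus of Berezinians \cite{BL,DM}. Automatic continuity comes from a formula of Meisters \cite{Mei}. Our de Rham theorem is akin to that of Brasselet and Pflaum for Whitney functions \cite{BP}, but does not use it. A different non-formal approach to gradings, through weight vector fields on ordinary supermanifolds, is studied in \cite{GG}.

\section{Sign rules}\label{sec:signs}

A sign rule is a symmetric biadditive map $\langle-,-\rangle:\Gamma\times\Gamma\to\Z_2$. A graded real algebra is \emph{$\Gamma$-commutative} if $fg=(-1)^{\langle a,b\rangle}gf$ for elements of degrees $a$ and $b$. The parity of $a$ is $\bar a=\langle a,a\rangle$.

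The form $\langle a,b\rangle+\bar a\bar b$ on $\Gamma/2\Gamma$ is alternating. Hence it equals $\sigma(a,b)+\sigma(b,a)$ for some bilinear form $\sigma$. Replacing $fg$ by $(-1)^{\sigma(a,b)}fg$ is an equivalence from $\Gamma$-commutative algebras to $\Gamma$-graded supercommutative algebras. It leaves multiplication by elements of degree zero unchanged. It changes partial derivatives only by signs on homogeneous components. It takes the $\Z_2^n$-Berezinian of \cite{COP} to the classical one \cite{CM}.

We fix $\sigma$ and work with supercommutative algebras from now on. Every statement can be transported back along this equivalence.

\section{Smooth $\Gamma$-superdomains and their morphisms}

\subsection{The function sheaf}

Write $u=(u^A)=(y,\xi)$, and let $P=\R[y,\xi]$ be the free supercommutative algebra. The monoid $S=\Lambda\cap\N^r$ has finitely many generators $\gamma^1,\dots,\gamma^N$. Put $t_\alpha=y^{\gamma^\alpha}$. By Dickson's lemma, each homogeneous component $P_b$, $b\in\Gamma$, is a finitely generated module over the polynomial ring $\R[t]$.

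Let $Y$ be the set of monoid morphisms $p:S\to(\R,\cdot)$. Through $p\mapsto(p(\gamma^\alpha))$, it is the subset of $\R^N$ defined by the polynomial relations among the $t_\alpha$.

\begin{definition}
The \emph{smooth model} is $\bY=(Y,\cO)$, where
$$\cO=\bigoplus_{b\in\Gamma}\cO_b,\qquad \cO_b=\big(\Ci_{\R^N}\otimes_{\R[t]}P_b\big)\big|_Y .$$
Its open subspaces are the \emph{smooth $\Gamma$-superdomains}.
\end{definition}

A homogeneous section is thus a finite sum of terms $f(t)u^k$ with $f$ smooth. We have $\cO=\cO^\ev[\xi]$, where $\cO^\ev$ is built from the $y_i$ alone. The coefficient of $\xi_1\cdots\xi_s$ in $F$ is denoted by $F_\tp$. The derivations $\p_A=\p/\p u^A$ extend from $P$ to $\cO$ by the chain rule. We write $\p_i$ for $\p/\p y_i$.

Any quotient of an algebra of smooth functions is a $\Ci$-ring, by Hadamard's lemma. This applies to $\cO_0^\ev$. The structure extends to $\cO_0$ by Taylor's formula, since terms containing odd coordinates are nilpotent. So smooth functions can be applied to sections of degree zero. We call this the \emph{smooth calculus}. A germ of degree zero at $p$ is invertible exactly when its value at $p$ is nonzero. Therefore each stalk has a unique maximal homogeneous ideal.

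\subsection{Morphisms}

\begin{definition}
A \emph{smooth $\Gamma$-supermanifold} $M$ is a second countable Hausdorff space $|M|$ with a sheaf of graded algebras, endowed with a smooth calculus in degree zero, that is locally isomorphic to open subspaces of a fixed model $\bY$. Morphisms are required to preserve degrees and the smooth calculus.
\end{definition}

\begin{prop}\label{prop:chart}
Morphisms from $M$ to a superdomain $U\subset\bY$ correspond bijectively to tuples of sections $(y',\xi')$ on $M$ that have the degrees of $(y,\xi)$ and for which the values of $t(y')$ lie in $U$.
\end{prop}

\begin{proof}
The pullback of $f(t)u^k$ must be $f(t(y'))u'^k$. This formula is balanced over $\R[t]$ and multiplicative. It preserves the smooth calculus, because Taylor's formula for nilpotent increments holds in every $\Ci$-ring.

It also depends only on the germ of $f$. Indeed, if $f$ vanishes near the value of $t(y')$ at a point, then $\chi f=0$ for some $\chi$ equal to $1$ there, and $\chi(t(y'))$ is invertible in the stalk.
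\end{proof}

The same formula shows that the model is universal. Any graded supercommutative algebra with a smooth calculus in degree zero, and with given elements of the degrees of $u$, receives a unique morphism from $\bigoplus_b\cO_b(Y)$ sending $u$ to those elements.

Let $\cJ$ be the ideal generated by the sections of nonzero degree. It cuts out an ordinary manifold $B\subset|M|$, the \emph{base}. In the model, $B=\R^d$, with the coordinates $x$ of degree zero. Modulo a power of $\cJ$ all other coordinates are nilpotent. Hence, for $\Gamma=\Z_2^n$, the $\cJ$-adic completion $\widehat M$ is a $\Z_2^n$-supermanifold in the sense of \cite{CGP}.

We denote by $\R\times\bY$ the model with one more coordinate $\lambda$ of degree zero. Its sections are sums of terms $f(\lambda,t)u^k$. Integration over a compact interval in $\lambda$, pairing with a compactly supported distribution in $\lambda$, and the map $f\mapsto(f-f|_{\lambda=0})/\lambda$ are $\R[t]$-linear operations on $f$. They therefore act on sections, and they commute with the $\p_A$. In particular, $\lambda$ is not a zero divisor.

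\subsection{Berezinian sections}

Vector fields are the homogeneous derivations, of any degree, that obey the chain rule. Locally they are the expressions $V=\sum V^A\p_A$. The sheaf $\Ber(M)$ has local generators $[du]$, related by $[du']=[du]\Ber(\p u'/\p u)$. The Lie derivative
$$L_V([du]F)=[du]\sum_A\pm\,\p_A(V^AF),$$
with the usual Koszul signs, is independent of the coordinates. The classical verification applies without change. It uses only the chain rule, the commutation of the $\p_A$, and the formula for the derivative of a Berezinian.

\begin{definition}
An \emph{integral} on $M$ is a linear functional on the space $\Ber_c(M)$ of compactly supported sections that vanishes on all $L_V\rho$, $\rho\in\Ber_c(M)$.
\end{definition}

Partitions of unity show that integrals form a sheaf on $|M|$. In a chart we identify $[du]F$ with $F$. The condition then says that all $\p_AF$, with $F$ compactly supported, have integral zero. Vector fields of nonzero degree are included because the generators of supersymmetry are of this kind.

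\section{Integration on the smooth model}

\subsection{The functionals $\int_m$}

Assume that the even degrees are balanced. Then $S$ generates the group $\Lambda$, and $Y$ contains the real torus
$$T=\Hom(\Lambda,\R^\times)$$
as an open subset. On $T$ each $y_i$ is invertible, because it divides an invertible monomial of degree zero. Inverting such a monomial turns $\R[S]$ into the smooth algebra $\R[\Lambda]$. Consequently
\begin{equation}\label{eq:torus}
\cO^\ev|_T=\bigoplus_{k\in\Z^r/\Lambda}y^k\,\Ci_T .
\end{equation}
For $\tau\in T$ we write $\tau^k=\tau(k)$ if $k\in\Lambda$. The positive number $|\tau|^k$ is defined for all $k\in\R\Lambda$. A basis of $\Lambda$ gives coordinates $\tau_j$ on $T$, and the Haar measure $d^\times\tau=\prod d\tau_j/|\tau_j|$ does not depend on that basis. The operator $E_i=y_i\p_i$ acts on $\Ci_T$ as the invariant vector field with $E_i\tau^k=k_i\tau^k$.

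Put $\one=(1,\dots,1)$, and let $[\,\cdot\,]_0$ be the component of degree zero. For $m\in\bL$ define
\begin{equation}\label{eq:int}
\int_mF=\int_T\big[y^{\one-m}F_\tp\big]_0(\tau)\;|\tau|^m\,d^\times\tau .
\end{equation}

\begin{lem}\label{lem:conv}
For $F\in\Ber_c(\bY)$ the integral \eqref{eq:int} converges absolutely and depends only on the class of $m$ in $\bL/2\Lambda$. The functionals $\int_m$ are linearly independent, even on sections supported in $T$.
\end{lem}

\begin{proof}
We may assume that $y^\one F_\tp=f(t)y^\kappa$, where $f$ has compact support and all $\kappa_i\ge1$. The integrand is zero unless $\kappa-m\in\Lambda$. In that case it equals
\begin{equation}\label{eq:psi}
f(t(\tau))\,\sgn(\tau^{\kappa-m})\,|\tau|^\kappa .
\end{equation}
This expression does not change when an element of $2\Lambda$ is added to $m$.

The vector $\kappa$ is interior to the cone $\R\Lambda\cap\R_{\ge0}^r$, which is generated by the $\gamma^\alpha$. On the support of $f$, all $|\tau|^{\gamma^\alpha}$ are bounded. Hence $|\tau|^w$ is bounded uniformly for $w$ near $\kappa$ in $\R\Lambda$. It follows that $|\tau|^\kappa\le Ce^{-\varepsilon\|\log|\tau|\|}$ there, which gives convergence.

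Classes $m$ that differ modulo $\Lambda$ involve different summands of \eqref{eq:torus}. Classes that agree modulo $\Lambda$ differ by the characters $\sgn\tau^l$, $l\in\Lambda/2\Lambda$. These form a basis of the locally constant functions on $T$.
\end{proof}

\subsection{The boundary formula}

We call $m$ \emph{admissible} at a wall $i$ if $m_i\not\equiv0\pmod{2g_i}$. Put $\Lambda_i=\{k\in\Lambda:k_i=0\}$. A class that is not admissible at $i$ has a representative with $m_i=0$. This identifies the set of such classes with $\bL_i/2\Lambda_i$. The latter indexes the functionals $\int^{(i)}_m$ of the smaller model $y_i=0$, whose even degrees are balanced.

\begin{prop}\label{prop:stokes}
Let $F\in\Ber_c(\bY)$. If $i$ is a wall at which $m$ is not admissible, then
$$\int_m\p_iF=-2g_i\int_m^{(i)}F|_{y_i=0}.$$
In all other cases $\int_m\p_iF=0$. Moreover, $\int_m$ annihilates all derivatives with respect to odd coordinates.
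\end{prop}

\begin{proof}
The last assertion is clear. For the others we may take $F_\tp=f(t)y^k$, with $f$ compactly supported. Let $e_i$ be the $i$-th unit vector and put $\kappa=k+\one-e_i$. Then $y^\one\p_iF_\tp=E_i(fy^\kappa)$. Both sides of the claimed formulas vanish unless $\kappa-m\in\Lambda$, so assume this. The integrand of $\int_m\p_iF$ is then $E_i\psi$, where $\psi$ is the function \eqref{eq:psi}.

Write $\Lambda=\Lambda_i\oplus\Z w$ with $w_i=g_i$. Accordingly $\tau=(\tau',v)$, with $\tau'\in T_i=\Hom(\Lambda_i,\R^\times)$ and $v=\tau^w$. In these coordinates $E_i=g_iv\p_v$. Each $t_\alpha$ contains $v$ to a nonnegative power, and at least one contains it to a positive power. So for fixed $\tau'$ the function $\psi$ vanishes for large $|v|$ and has one-sided limits at $v=0$. By Lemma \ref{lem:conv} and Fubini's theorem,
$$\int_m\p_iF=-g_i\int_{T_i}\big(\psi(\tau',0+)+\psi(\tau',0-)\big)\,d^\times\tau' .$$

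If $\kappa_i>0$, both limits vanish, and so does $F_\tp|_{y_i=0}$.

Suppose $\kappa_i=0$. The other entries of $\kappa\in\bL$ are positive, so $i$ is a wall. Since $\kappa-m\in\Lambda$, the number $g_i$ divides $m_i$. The two limits differ by the factor $(-1)^{m_i/g_i}$. They cancel if $m$ is admissible. Otherwise we choose $m_i=0$, and each of them is the integrand of $\int_m^{(i)}F|_{y_i=0}$.
\end{proof}

A wall $i$ is \emph{movable} if some monomial of degree $a_i$ does not contain $y_i$. The monomial may contain odd coordinates.

\begin{lem}\label{lem:iso}
Let $(\varphi_\lambda)$ be an isomorphism between open subspaces of $\R\times\bY$ that commutes with the projection to $\R$. Let $\rho\in\Ber_c(\bY)$ be such that $[0,1]\times\supp\rho$ lies in its source. If $m$ is admissible at all movable walls, then $\int_m(\varphi_1)_*\rho=\int_m(\varphi_0)_*\rho$.
\end{lem}

\begin{proof}
Write $(\varphi_\lambda)_*\rho=[du]F_\lambda$, extended by zero. For $\lambda$ near $[0,1]$ this is a smooth family supported in a fixed compact set.

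The field $\p_\lambda$ annihilates $[d\lambda]\rho$. In the target coordinates it reads $\p_\lambda+\sum V^A\p_A$, with $\deg V^A=\deg u^A$. Since Lie derivatives do not depend on coordinates, we obtain
$$F_1-F_0=\sum_A\p_A\int_0^1\pm V^AF_\lambda\,d\lambda .$$
If the wall $i$ is not movable, the coefficient of $\p_i$ in $\sum V^A\p_A$ vanishes on $y_i=0$. Now apply Proposition \ref{prop:stokes}.
\end{proof}

\subsection{Classification}

A \emph{dilation} multiplies one coordinate by a positive number. An automorphism of $\bY$ is \emph{isotopic to the identity} if it is $\varphi_1$ for an automorphism $(\varphi_\lambda)$ of $\R\times\bY$ over $\R$ with $\varphi_0=\mathrm{id}$.

\begin{thm}\label{thm:class}
Let $I$ be any linear functional on $\Ber_c(\bY)$. If the even degrees are not balanced, and $I$ is an integral or is invariant under dilations, then $I=0$. If they are balanced, the following hold.
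\begin{enumerate}
\item[(a)] $I$ is invariant under dilations if and only if it is a linear combination of the $\int_m$, $m\in\bL/2\Lambda$.
\item[(b)] $I$ is invariant under all automorphisms isotopic to the identity if and only if it is a combination of the $\int_m$ with $m$ admissible at all movable walls.
\item[(c)] $I$ is an integral if and only if it is a combination of the $\int_m$ with $m$ admissible at all walls.
\end{enumerate}
\end{thm}

\begin{proof}
The `if' parts follow from Lemma \ref{lem:iso}, Proposition \ref{prop:stokes} and the invariance of $d^\times\tau$. For the rest, suppose that $I$ is an integral or is invariant under dilations.\smallskip

\emph{Step 1: $I(F)$ depends only on $F_\tp$, and $I(\p_j(y_jF))=0$ for all $j$.}
This is clear for an integral, so let $I$ be invariant under dilations. The substitution $\xi_b\mapsto2\xi_b$ halves every Berezinian section that does not involve $\xi_b$. This gives the first claim.

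Let $R_\theta$ denote the action of $y_j\mapsto e^\theta y_j$ on Berezinian sections. Its generator is $F\mapsto\p_j(y_jF)$. By a theorem of Meisters \cite{Mei}, there are real numbers $\alpha,\beta$ and compactly supported distributions $A,A'$ on $\R$ such that the derivative of the Dirac measure equals
$$A-A(\cdot-\alpha)+A'-A'(\cdot-\beta).$$
Pairing with the family $\theta\mapsto R_\theta F$ gives
$$-\p_j(y_jF)=(1-R_\alpha)G+(1-R_\beta)G'$$
for some $G,G'\in\Ber_c(\bY)$. The second claim follows. In Steps 2 and 3 we omit the odd coordinates.\smallskip

\emph{Step 2: $I$ is determined by its values on sections supported in $T$.}
Fix $j$, and let $\delta_\lambda$ be the endomorphism $y_j\mapsto\lambda y_j$ of $\bY$, for $\lambda\in\R$. It fixes every point of the closed set
$$Z_j=\{p\in Y:\ p(k)=0\text{ whenever }k_j>0\},$$
and it preserves every $Z_l$. For compactly supported $F$, put $G=\int_0^1\delta_\lambda^*F\,d\lambda$. Then $\p_j(y_jG)=F$. The supports of $F$ and $G$ lie in the closed set
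$$K=\{p:\ \delta_\lambda p\in\supp F\text{ for some }\lambda\in[0,1]\}.$$
The set $K\cap Z_j=\supp F\cap Z_j$ is compact. Choose a compactly supported function $\chi(t)$ equal to $1$ near it. Then $F-\p_j(y_j\chi G)$ has compact support contained in $K\setminus Z_j$, and $I$ takes the same value on it as on $F$. If $\supp F$ misses some $Z_l$, so does $K$.

Doing this for $j=1,\dots,r$ in turn, we move the support into $Y\setminus\bigcup Z_j$. At a point $p$ of this set, $p(k)\ne0$ for some $k\in S$ with all entries positive. So the set is empty in the unbalanced case, and then $I=0$. In the balanced case the set is $T$.\smallskip

\emph{Step 3: proof of (a).}
On $T$ we express $I$ in terms of $y^\one F$. By Step 1, it annihilates the images of all $E_i$. Consider a summand $y^k\Ci_c(T)$ of \eqref{eq:torus}.

If $k\notin\bL$, choose $v\in\R^r$ orthogonal to $\Lambda$ with $v\cdot k\ne0$. The operator $\sum v_iE_i$ acts on the summand as the nonzero scalar $v\cdot k$. So $I$ vanishes there.

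If $k\in\bL$, the map $y^k\phi\mapsto|\tau|^k\phi$ identifies the summand with $\Ci_c(T)$ and commutes with the $E_i$. These fields span the invariant vector fields of $T$. Each component of $T$ is a Euclidean space, on which a compactly supported function of integral zero is a divergence of a compactly supported field. Hence $I$ is a combination of the integrals of $|\tau|^k\phi$ over the components. Equivalently, it is a combination of the $\int_{k-l}$, $l\in\Lambda/2\Lambda$.

Thus $I=\sum c_m\int_m$ on sections supported in $T$. The difference of the two sides has the properties of Step 1, so it vanishes by Step 2.\smallskip

\emph{Step 4: the walls.}
Let $i$ be a wall. By Proposition \ref{prop:stokes},
\begin{equation}\label{eq:wall}
I(\p_iF)=-2g_i\sum_{m\text{ not admissible at }i}c_m\int_m^{(i)}F|_{y_i=0}.
\end{equation}
Every compactly supported section of the smaller model is such a restriction. If $I$ is an integral, Lemma \ref{lem:conv} for that model shows that these $c_m$ vanish. This proves (c).

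In case (b), let $\mu$ be a monomial of degree $a_i$ that does not contain $y_i$. The shears $y_i\mapsto y_i+\lambda\mu$ are isotopic to the identity and have Berezinian $1$. The estimate in Lemma \ref{lem:conv} allows us to differentiate at $\lambda=0$ under $\int_m$. This gives $I(\p_i(\mu F))=0$ for all $F$. The even coordinates occurring in $\mu$ are invertible on $T_i$. So $(\mu F|_{y_i=0})_\tp$ can be any section with compact support in $T_i$. We conclude again from \eqref{eq:wall} and Lemma \ref{lem:conv}.
\end{proof}

\subsection{Change of variables}

From now on $\delta_\lambda$ multiplies all coordinates of nonzero degree by $\lambda$. Thus $\delta_0$ retracts $Y$ onto the base. A \emph{tube} is the preimage under $\delta_0$ of an open subset of the base.

Let $m$ be admissible at all movable walls. If a degree $a$ occurs more than once among the $a_i$, each of the corresponding indices is a movable wall with $g_i=1$, so that $m_i$ is odd. Hence the parity of $m_i$ depends only on $a=a_i$. We denote it by $m_a$.

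\begin{thm}\label{thm:change}
Let $\varphi:U\to U'$ be an isomorphism of superdomains in $\bY$. Assume that $\delta_\lambda U\subset U$ for $0\le\lambda\le1$, and that the base of $U$ is connected. For each degree $a$ of an even coordinate, let $A_a$ be the restriction to the base of the block $(\p y_i'/\p y_j)_{a_i=a_j=a}$ of the Jacobian matrix. If $m$ is admissible at all movable walls, then
\begin{equation}\label{eq:change}
\int_m\varphi_*\rho=\prod_a(\sgn\det A_a)^{m_a}\int_m\rho\qquad\text{for all }\rho\in\Ber_c(U).
\end{equation}
\end{thm}

\begin{proof}
We use the classical deformation of a map to its linear part. Regard $\delta$ as a morphism $\R\times\bY\to\bY$. A section of nonzero degree lies in $\cJ$, so its pullback by $\delta$ is divisible by $\lambda$. Therefore $\varphi_\lambda=\delta_\lambda^{-1}\varphi\,\delta_\lambda$ extends across $\lambda=0$ to a morphism $\delta^{-1}U\to\delta^{-1}U'$. The same construction for $\varphi^{-1}$ gives its inverse, since $\lambda$ is not a zero divisor.

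By Lemma \ref{lem:iso} we may replace $\varphi$ by $\varphi_0$. This map is defined on a tube, and it is linear in the coordinates of nonzero degree, with coefficients depending on $x$.

Using a partition of unity in $x$, assume that $\rho$ is supported over a small ball. Translations in $x$ preserve $\int_m$, by the same lemma. So we may assume that the ball is centred at $0$ and that $\varphi_0$ fixes $0$. Now repeat the deformation, this time scaling all coordinates. It reduces us to a constant linear map that preserves degrees.

Such a map is joined by a smooth path of degree-preserving linear isomorphisms to a product of reflections of coordinates. By \eqref{eq:int}, the reflection of $y_i$ multiplies $\int_m$ by $(-1)^{m_i}$. The reflection of an odd coordinate changes the signs of both $[du]$ and $F_\tp$, so it has no effect.
\end{proof}

\section{Examples}

Let $\Gamma=\Z_2^n$, and let $h$ be the dimension of the span of $a_1,\dots,a_r$ over $\Z_2$. Call an index $i$ \emph{isolated} if $a_i$ is not in the span of the $a_j$, $j\neq i$. Let $c$ be the number of isolated indices.

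\begin{cor}\label{cor:Z2n}
The space of integrals on the smooth $\Z_2^n$-model has dimension $2^{h-c}3^c$.
\end{cor}

\begin{proof}
Every family of degrees is balanced, so every index is a wall. Also $\bL=\Z^r$. We have $g_i=2$ for isolated $i$, and $g_i=1$ otherwise. The lattice splits as $\Lambda=(2\Z)^c\oplus\Lambda'$, with $\Z^{r-c}/\Lambda'$ of order $2^{h-c}$.

Each isolated entry of an admissible $m$ takes one of three values modulo $4$. The remaining entries form a vector $\one+2l$, with $l\in\Z^{r-c}/\Lambda'$.
\end{proof}

\begin{example}
Take $n=2$, with coordinates $x,\xi,\eta,z$ of degrees $(0,0),(0,1),(1,0),(1,1)$. Then $F_\tp=A(x,t)+zA'(x,t)$, where $t=z^2$. The integrals are spanned by
$$\iint_{t>0}A\,\frac{dx\,dt}{\sqrt t},\qquad \iint_{t<0}A\,\frac{dx\,dt}{\sqrt{-t}},\qquad \iint A'\,dx\,dt .$$
Up to a factor, the third is the integral of \cite{AI}. The wall of $z$ is movable, by $z\mapsto z+\lambda\xi\eta$. So the three functionals also span all those that are invariant under automorphisms isotopic to the identity.

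With two or more coordinates of degree $(1,1)$ we have $h=1$ and $c=0$, so there are two integrals. All $m_i$ are odd, and both integrals involve only the degree zero part of $F_\tp$. Thus unconstrained integrals still exist, but none of them sees the part of degree $(1,1)$, as the one in \cite{AI} does.
\end{example}

\begin{example}
Give three even coordinates the degrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ of the quaternion units. With the original sign rule they anticommute. Put $t_i=y_i^2$ and $w=y_1y_2y_3$. Then $Y$ is the hypersurface $w^2=-t_1t_2t_3$. There are four integrals, one for each sign pattern of $(t_1,t_2,t_3)$ with negative product. For the pattern $(-,-,-)$ one substitutes $(b_1\mathbf i,b_2\mathbf j,b_3\mathbf k)$ for $y$ and integrates the real part of $F$ over $b\in\R^3$. The other three patterns correspond to split quaternions.
\end{example}

For $\Gamma=\Z$, let $r_+$ and $r_-$ be the numbers of even coordinates of positive and of negative degree. Coordinates of degree zero do not affect the number of integrals, so we leave them out.

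\begin{cor}
If exactly one of $r_+,r_-$ is zero, there is no nonzero integral. If $r_+=r_-=1$, there are two independent integrals. Let $r_+,r_-\ge2$, and let $b$ be the primitive integer vector proportional to $(a_ig_i)$. Then the space of integrals has dimension one if $\sum b_i$ is even, and zero otherwise.
\end{cor}

\begin{proof}
In the first case the degrees are not balanced. In the second, $\bL=\Lambda\cong\Z$ and there are no walls.

In the third case every index is a wall, and $\bL=\Lambda$. The map $m\mapsto(m_i/g_i)$ identifies $\Lambda$ with $\{l\in\Z^r:b\cdot l=0\}$. Admissibility means that all $l_i$ are odd. Since $b$ is primitive, such an $l$ exists exactly when $\sum b_i$ is even. Any two of them differ by twice an element of the lattice.
\end{proof}

For instance, if all the degrees are $\pm2$ and $r_+,r_-\geq2$, an integral exists exactly when $r_++r_-$ is even.

\section{Integration on smooth $\Gamma$-supermanifolds}

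\subsection{The space of contours}

Let $M^\ev$ be obtained from $M$ by setting the odd sections to zero. Its de Rham complex $\Omega^\bullet$ is locally $\cO^\ev\otimes\bigwedge(dy_1,\dots,dy_r)$.

For a chart $U$ put
$$X_U=\{z\in\C^r:\ t(z)\in U\}.$$
In particular, all monomials of degree zero are real on $X_U$. A section $f(t)y^k$ defines the function $f(t(z))z^k$ on $X_U$. This is the restriction of the smooth function $f(\operatorname{Re}t(z))z^k$ on an open subset of $\C^r$. Evaluation at $z$ respects products and the smooth calculus. Hence morphisms of superdomains induce maps of the sets $X_U$, compatibly with composition.

Gluing gives the \emph{space of contours} $X(M)$, with a projection $\pi:X(M)\to|M|$. Let $\Phi$ be the family of closed subsets of $X(M)$ whose image in $|M|$ is relatively compact. If $\Gamma$ is finite, $\pi$ is proper, and $\Phi$ is the family of compact sets.

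\begin{thm}\label{thm:global}
For every smooth $\Gamma$-supermanifold $M$ there is a canonical isomorphism
$$H^\bullet\big(\Omega_c(M^\ev)\big)\otimes\C\;\cong\;H^\bullet_\Phi(X(M);\C).$$
The complex-valued integrals on $M$ are canonically the linear forms on $H^r_\Phi(X(M);\C)$. For finite $\Gamma$, they are therefore the Borel--Moore homology classes in $H_r^{BM}(X(M);\C)$.
\end{thm}

\begin{proof}
\emph{Step 1: the odd coordinates.}
The map $F\,dy_1\cdots dy_r\mapsto[du]F\xi_1\cdots\xi_s$ from $\Omega^r$ to $\Ber(M)$ does not depend on the chart. Indeed, a change of coordinates multiplies $\xi_1\cdots\xi_s$ by the determinant of the odd block of the Jacobian, and this cancels the denominator of the Berezinian.

In a chart, restriction along this map is a bijection from integrals on $M$ to functionals on $\Omega^r_c$ that vanish on $d\Omega^{r-1}_c$. Both kinds of functionals form sheaves, so it is a bijection globally. It remains to prove the first assertion.\smallskip

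\emph{Step 2: a resolution on $X(M)$.}
Let $X'\subset\C^r$ be locally closed. A \emph{plot} of $X'$ is a smooth map from an open subset of a Euclidean space to $\C^r$, with image in $X'$. Let $\cW^\bullet$ be the sheaf on $X'$ of germs of smooth complex forms on $\C^r$, modulo those whose pullbacks by all plots vanish. This is a bounded complex of fine sheaves. It is functorial for maps that are locally restrictions of smooth maps, so it is defined on $X(M)$. On a submanifold it is the usual de Rham complex.

Suppose that multiplying some of the coordinates by $\lambda\in[0,1]$ preserves $X'$. Then the usual homotopy formula applies to $\cW^\bullet(X')$. Restriction to the locus where those coordinates vanish is thus a quasi-isomorphism.

Now let $z\in X_Y$ and $D=\{i:z_i\ne0\}$. Scaling the coordinates outside $D$ retracts suitable small neighbourhoods of $z$ onto balls in $X_Y\cap(\C^\times)^D$. This set is a closed subgroup of $(\C^\times)^D$, hence a manifold. So $\cW^\bullet$ resolves the constant sheaf $\C$. Since $\Phi$ is paracompactifying,
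$$H^\bullet\big(\Gamma_c(|M|,\pi_*\cW^\bullet)\big)=H^\bullet_\Phi(X(M);\C).$$
Substituting $z$ for $y$ defines a chain map $\Omega^\bullet\otimes\C\to\pi_*\cW^\bullet$. Both sides are bounded complexes of fine sheaves. It suffices to show that this map is a quasi-isomorphism on stalks.\smallskip

\emph{Step 3: reduction to a torus.}
Let $p\in Y$. Let $D$ be the union of the supports of those $k\in S$ with $p(k)\ne0$. The degrees $(a_i)_{i\in D}$ are balanced. The point $p$ lies in the torus $T_D=\Hom(\Lambda_D,\R^\times)$ of the model with coordinates $(y_i)_{i\in D}$, where $\Lambda_D=\Lambda\cap\Z^D$.

Let $\varrho$ be the retraction of $Y$ that sets the other coordinates to zero. Choose a small ball $Q\subset T_D$ around $p$. Let $U$ be defined by the conditions $\varrho(p')\in Q$ and $|t_\alpha(p')|<\varepsilon$ for the generators $\gamma^\alpha$ not supported in $D$. These sets form a basis of neighbourhoods of $p$. They are preserved when the coordinates outside $D$ are multiplied by $\lambda\in[0,1]$.

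The homotopy formula holds for $\Omega^\bullet(U)$, because sections can be integrated over $\lambda$. It also holds for $\cW^\bullet(\pi^{-1}U)$. We may therefore assume that $D=\{1,\dots,r\}$ and that $U=Q$ is a ball in $T$.\smallskip

\emph{Step 4: the torus.}
By \eqref{eq:torus},
$$\Omega^\bullet(Q)=\bigoplus_{k\in\Z^r/\Lambda}y^k\,\Ci(Q)\otimes\textstyle\bigwedge(dy_1/y_1,\dots,dy_r/y_r).$$
A summand with $k\notin\bL$ is acyclic. Indeed, the Lie derivative along a suitable field $\sum v_iE_i$ acts on it as a nonzero scalar, and Cartan's formula applies.

For $k\in\bL$ the section $y^k|\tau|^{-k}$ is closed. The forms $dy^l/y^l$ with $l\in\Lambda$ span the cotangent spaces of $Q$. By the Poincar\'e lemma, the cohomology of the summand is therefore $y^k|\tau|^{-k}\cdot\bigwedge(\R^r/\R\Lambda)$, where $e_i$ is represented by $dy_i/y_i$.

On the other side, $\pi^{-1}Q$ is a principal bundle over $Q$ for the group $G=\Hom(\Z^r/\Lambda,\C^\times)$. This group is a finite union of algebraic tori. Its cohomology is the tensor product of its locally constant functions with its invariant holomorphic forms. The former have as a basis the characters $k\in\bL/\Lambda$, and the latter are $\bigwedge(\C^r/\C\Lambda)$. The classes found above restrict to these, up to nonzero constants. This completes the proof.
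\end{proof}

For $\Gamma=\Z_2^n$, the space $X(\bY)$ is a union of $2^h$ real subspaces of $\C^r$. There is one for each character of the span of the $a_i$, and on it $z_i$ is real or imaginary according to the value of the character at $a_i$. An isolated coordinate contributes a factor $\R\cup\sqrt{-1}\,\R$. This cross has four ends, hence three independent cycles, which explains the factor $3^c$ in Corollary \ref{cor:Z2n}.

\subsection{Supermanifolds glued from tubes}

Call $M$ \emph{tubular} if it has a retraction $|M|\to B$ and an atlas by tubes in which this retraction is $\delta_0$. The blocks $A_a$ of the transition maps then define vector bundles $E_a$ over $B$, with $E_0=TB$.

A graded vector bundle $E$ over $B$ defines a tubular supermanifold $M_E$ with linear transition maps. The tangent bundle of a supermanifold and the superizations of $n$-fold vector bundles, which are the main examples in \cite{CGP}, also have canonical tubular versions. Their transition maps are polynomial in the coordinates of nonzero degree.

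\begin{cor}\label{cor:tube}
Let $M$ be tubular, with connected base and balanced even degrees. The space of integrals on $M$ has a basis indexed by the classes $m\in\bL/2\Lambda$ that are admissible at all walls and for which the bundle $\bigoplus_{m_a\text{ odd}}E_a$ is orientable.
\end{cor}

\begin{proof}
The tube over a coordinate ball is isomorphic to $\bY$, so Theorem \ref{thm:class}(c) gives its integrals. The $\int_m$ remain independent on every smaller nonempty tube. By Theorem \ref{thm:change}, the coefficient of $\int_m$ transforms as a locally constant section of the orientation sheaf of the indicated bundle.
\end{proof}

\section{Smooth thickenings of $\Z_2^n$-supermanifolds}

\begin{thm}\label{thm:thick}
Every $\Z_2^n$-supermanifold in the sense of \cite{CGP} is the completion of a tubular smooth $\Z_2^n$-supermanifold. Every isomorphism between the completions of two smooth $\Z_2^n$-supermanifolds extends to an isomorphism between neighbourhoods of their bases.
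\end{thm}

\begin{proof}
By the splitting theorem \cite{Split}, every $\Z_2^n$-supermanifold is isomorphic to the one defined by a graded vector bundle $E$, that is, to $\widehat M_E$. This proves the first claim. For the second it suffices to extend an isomorphism $\widehat\varphi:\widehat M\to\widehat M_E$.\smallskip

\emph{Step 1: extension as a morphism.}
Every homogeneous formal function on $\widehat M$ is the expansion of a section on $M$. Locally, it is a finite sum of monomials multiplied by formal series in the $t_\alpha$ that involve coordinates of nonzero degree, with coefficients smooth in $x$. Borel's lemma lifts these series, and a partition of unity glues the lifts.

Embed the base of $E$ in a Euclidean space, choose a tubular neighbourhood, and write $E$ as a summand of a trivial graded bundle. This exhibits $M_E$ as a retract of a superdomain $W$. Lift the pullbacks of the coordinates of $W$ under $\widehat M\to\widehat M_E\to\widehat W$. By Proposition \ref{prop:chart}, the lifts define a morphism from a neighbourhood of the base of $M$ to $W$. Composing with the retraction gives a morphism $\varphi$ to $M_E$. Its completion is $\widehat\varphi$, because formal morphisms to a superdomain are determined by the pullbacks of the coordinates \cite{CGP}.\smallskip

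\emph{Step 2: local invertibility.}
Let $R$ be the stalk of $M$ at a point of the base, and let $\mathfrak n$ be the maximal ideal of $R_0$. The squares of centred coordinates lie in $\mathfrak n$, so $\mathfrak n^2R$ contains a power of $\cJ$. Hence $\varphi^*$ is surjective modulo $\mathfrak n^2R$.

The ring $R_0$ is a quotient of a ring of smooth germs on a Euclidean space. By the inverse function theorem, elements spanning $\mathfrak n/\mathfrak n^2$ generate it under the smooth calculus. So $\varphi^*$ is surjective in degree zero. As $R$ is a finitely generated $R_0$-module, Nakayama's lemma shows that $\varphi^*$ is surjective.

Preimages of the coordinates define a germ of a morphism $\psi$ with $\varphi^*\psi^*=\mathrm{id}$. Its completion is invertible, so $\psi^*$ is surjective by the same argument. Thus $\psi$ is a local inverse of $\varphi$.

Finally, $\varphi$ is a local homeomorphism along the closed base, and it maps this base homeomorphically onto that of $M_E$. The spaces are metrizable, so $\varphi$ is injective on some neighbourhood of the base.
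\end{proof}

In particular, every connected $\Z_2^n$-supermanifold whose bundles $E_a$ are orientable has a tubular thickening with exactly $2^{h-c}3^c$ independent integrals.

\section{Concluding remarks}

An integral on a thickening is not determined by the Taylor series of the integrand along the base, unless there are no even coordinates of nonzero degree. The argument in the Introduction shows that this cannot be avoided. Residue integrals \cite{Pon,PS} concern formal sections with poles, which are a different class of integrands and are not considered here.

Every integral annihilates Lie derivatives along vector fields of all degrees. Superspace actions built from any of the admissible $\int_m$ are therefore invariant under the graded symmetries of their Lagrangians, with no constraint on the component fields other than compact support. The choice of $m$ is additional data for such a theory. It would be interesting to know how the resulting component models are related, and to carry the construction over to the Batalin--Vilkovisky formalism, as proposed in \cite{CGP}.

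\end{document}
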